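# Painlevé kernels for orthogonal and symplectic random matrix ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** At singular points of the spectrum, the local statistics of unitary ensembles are governed by Painlevé kernels. We determine the corresponding limits for orthogonal and symplectic ensembles with polynomial potentials and one-interval support. The limits are Pfaffian processes whose kernels are explicit finite rank corrections of the Painlevé kernels. This covers the meeting of the soft edge with the hard edge, the closing of a gap (Painlevé II), and the edge with exponent $5/2$ ($P_I^2$). All three cases follow from a transfer theorem that is valid at singular points of any order.

## 1. Introduction and statement of results

The following question is the subject of this paper.

> **Question.** At a singular point of a unitary ensemble, for instance where a soft edge meets the hard edge, the limiting kernel is built from a Painlevé transcendent. What are the limiting correlation functions of the orthogonal and symplectic ensembles with the same potential?

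For $\beta=2$, quadratic vanishing of the density at an interior point was treated in [BI, CK1, CKV], the edge with exponent $5/2$ in [CV], and the soft/hard edge by Claeys and Kuijlaars [CK2]. See [CIK, DDL] for edges of higher order.

For $\beta=1,4$, Widom [W] wrote the kernel as the unitary kernel plus a correction of bounded rank. The correction involves the inverse of a matrix whose size depends on the degree of the potential. Controlling this inverse is the main step in the universality theorems of Deift and Gioev [DG1, DG2], of [DGKV], and of Shcherbina [S1, S2]. These concern regular potentials, as do the results for general $\beta$ in [BEY, BFG, KRV, RW, BH].

Critical orthogonal and symplectic models were studied non-rigorously in [BN, HM]. An operator description of singular edges was conjectured in [KRV] and called into question in [Ba]. To our knowledge no limiting kernel for $\beta=1,4$ at a singular point has been found, except when a hard wall merely conditions an Airy process.

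We treat two settings together:

$$X=\mathbb R,\quad d=0,\quad w^2=e^{-NV_N},\qquad\text{or}\qquad X=[0,\infty),\quad d=1,\quad w^2=x^\alpha e^{-NV_N},\quad \alpha>-1 .$$

Put $\tau(x)=x^d$ and let $X^\circ$ be the interior of $X$. For even $n$, the eigenvalue densities of the orthogonal, unitary and symplectic ensembles are proportional to

$$|\Delta|\prod_{i=1}^n (w\tau^{-1/2})(x_i),\qquad \Delta^2\prod_{i=1}^n w^2(x_i),\qquad \Delta^4\prod_{i=1}^{n/2}(w^2\tau)(x_i),$$

where $\Delta$ is the Vandermonde determinant. Let $\varphi_k$ be the orthonormal polynomials for $w^2$, multiplied by $w$. The unitary kernel is $K(x,y)=\sum_{k<n}\varphi_k(x)\varphi_k(y)$.

Put $D=\tau\partial_x+\tau'/2$ and $E_k(x)=\frac12\int_X\operatorname{sgn}(x-t)\,(\tau^{-1/2}\varphi_k)(t)\,dt$. For $0\le j,k<n$ put $\Omega_{jk}=\int\varphi_jD\varphi_k$ and $\Xi_{jk}=\int\tau^{-1/2}\varphi_jE_k$. Define the skew-symmetric functions

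$$A_4(x,y)=\sqrt{\tau(x)\tau(y)}\sum\varphi_j(x)(\Omega^{-1})_{jk}\varphi_k(y),\qquad A_1(x,y)=-\sum E_j(x)(\Xi^{-1})_{jk}E_k(y).$$

By [TW], the correlation functions for $\beta=1,4$ are the Pfaffians $\operatorname{Pf}[\mathbf K_\beta(x_i,x_j)]$, where

$$\mathbf K_1=\begin{pmatrix}A_1-\frac12\operatorname{sgn}(x-y)&-\partial_yA_1\\-\partial_xA_1&\partial_x\partial_yA_1\end{pmatrix},\qquad \mathbf K_4=\frac12\begin{pmatrix}A_4&-\partial_yA_4\\-\partial_xA_4&\partial_x\partial_yA_4\end{pmatrix}.\tag{1.1}$$

**Assumption V.** We let $n/N\to1$. The $V_N$ are polynomials converging to a confining polynomial $V$ of the same degree. The equilibrium measure $\mu$ of $V$ on $X$ is supported on one interval $[a,b]$, and the variational inequality is strict on $X\setminus[a,b]$. With $m=\deg(\tau V')$ we then have

$$\tau(z)\Big(V'(z)-2\int\frac{d\mu(x)}{z-x}\Big)=h(z)\sqrt{(z-a)(z-b)}\tag{1.2}$$

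for a polynomial $h$ of degree $m-1$. We assume that $h$ vanishes to order $\nu\ge0$ at $0$ and has no other zero on $[a,b]$, and that one of two cases holds.

- *Interior case:* $X=\mathbb R$ and $a<0<b$. Put $\kappa=\nu$ (an even number) and $\epsilon=0$.
- *Edge case:* $a=0$. Put $\kappa=\nu+\frac12$ and $\epsilon=\frac14$.

In both cases put $p=\kappa+1-d$.

The second assumption says that the unitary ensemble has a scaling limit of the usual form.

**Assumption U.** There is a scale $\ell=\ell_N$, with $N\ell^p$ tending to a positive limit, such that uniformly on some interval of $X^\circ$,

$$\ell K(\ell x,\ell y)\to\mathbb K(x,y)=\frac{\psi_1(x)\psi_2(y)-\psi_2(x)\psi_1(y)}{\pi(x-y)}.$$

Here $\psi=(\psi_1,\psi_2)^T$ is a real solution of $\tau\psi'=\mathcal B\psi$, with $\mathcal B$ a real polynomial matrix. This system has a second solution $\tilde\psi$ in the upper half-plane such that, as $z\to\infty$,

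$$z^{\epsilon\sigma_3}\tilde\psi\,e^{-i\theta}\to\binom{-i}{1},\qquad z^{\epsilon\sigma_3}\psi\,e^{i\theta}\to\frac12\binom{1}{-i}.\tag{1.3}$$

The first limit holds for $0\le\arg z\le\pi$. The second expression is bounded there, and converges in closed subsectors of $0<\arg z<\pi$. The phase $\theta=cz^p+\cdots$, $c>0$, is a real polynomial in $z$ (interior case) or in $z^{1/2}$ (edge case).

Assumption U is a published theorem in the following three cases. In each, (1.3) is the condition at infinity of the model Riemann–Hilbert problem.

**(A) Soft/hard edge** ($d=1$, $\nu=1$). Here $V_N=V$ and $n^{2/3}(n/N-1)$ converges. By [CK2, Theorems 1.1 and 1.2], $\ell\asymp n^{-2/3}$ and $\psi=(f_\alpha,g_\alpha)^T$. This solves the Lax system of the Hastings–McLeod solution of $q''=sq+2q^3-\alpha-\frac12$, where $s$ is proportional to $\lim n^{2/3}(n/N-1)$. The phase is $\theta=\frac43z^{3/2}+sz^{1/2}-\frac\pi2(\alpha+\frac12)$. In terms of the matrix $\Psi_\alpha$ of [CK2, Section 4],

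$$\tilde\psi(z)=-i\,e^{-\frac{\pi i}2(\alpha+\frac12)}z^{-\sigma_3/4}\begin{pmatrix}1&1\\-i&i\end{pmatrix}\Psi_{\alpha+1/2}(\sqrt z;s)\binom01 .$$

**(B) Closing of a gap** (interior, $\nu=2$). The scaling of $n,N$ is as in (A). By [CK1, CKV], $\ell\asymp n^{-1/3}$ and $\theta=\frac43z^3+sz$. The functions $\psi=(F_{0,1},F_{0,2})^T$ are the real Painlevé II functions of [CK2, Section 4], and $\tilde\psi=-i\begin{pmatrix}1&1\\-i&i\end{pmatrix}\Psi_0\binom01$.

**(C) Edge with exponent $5/2$** ($d=0$, $\nu=2$). Here $N=n$ and $V_N=V+s_NV_1+t_NV_2$, in the double scaling regime of [CV]. Then $\ell\asymp n^{-2/7}$. After a reflection and a constant normalization, $\psi$ and $\tilde\psi$ are the two columns of the solution of the $P_I^2$ model problem of [CV], with the lens jumps removed.

For real rational functions $q_1,q_2$ and $r=q_1\psi_1+q_2\psi_2$, put

$$\tilde r=q_1\tilde\psi_1+q_2\tilde\psi_2,\qquad \operatorname{ord}r=\max(\deg q_1-\epsilon,\ \deg q_2+\epsilon).$$

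In particular this defines $\tilde{\mathbb K}(\cdot,y)$. Let $\mathcal R$ be the space of all such $r$ with polynomial $q_1,q_2$ and $\operatorname{ord}r<\kappa/2$. It is spanned by $\psi_1,\psi_2$ in cases (A) and (B), and by $\psi_1,\psi_2,x\psi_1$ in case (C).

**Theorem 1.1.** *Let Assumptions V and U hold, and let $\beta\in\{1,4\}$. Then $A_\beta(\ell x,\ell y)$ converges, with all derivatives and locally uniformly on $X^\circ\times X^\circ$, to a function of the form*

$$\mathbb A_\beta(x,y)=\int_y^xk_y(t)\,dt,\qquad k_y(t)=\Big(\frac{\tau(y)}{\tau(t)}\Big)^{1/2}\big(\mathbb K(t,y)+r_y(t)\big),\qquad r_y\in\mathcal R.\tag{1.4}$$

*Hence all rescaled correlation functions converge locally uniformly to the Pfaffians of (1.1), with $\mathbb A_\beta$ in place of $A_\beta$.*

The second theorem identifies $r_y$. Consider those directions $\omega_j=(j+\frac12)\pi/p$, $j\ge0$, that lie in $(0,\pi]$. The function $\psi$ decays in the directions with odd $j$, and $\tilde\psi$ decays in those with even $j$. Write $\infty_j=\infty e^{i\omega_j}$, and let $\tilde k_y$ be $k_y$ with $\mathbb K,r_y$ replaced by $\tilde{\mathbb K},\tilde r_y$.

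**Theorem 1.2.** (a) *Let $\beta=4$. For every $y$, $r_y$ is the only element of $\mathcal R$ such that*

$$\int_y^{\infty_j}k_y=0\quad(j\text{ odd}),\qquad\text{and, if }d=1,\qquad \int_0^yk_y=0.\tag{1.5}$$

(b) *Let $\beta=1$. For all $y$ outside a discrete set, $r_y$ is the only element of $\mathcal R$ such that $\int_y^{+\infty}k_y=\frac12$ and*

$$\int_{\infty_0}^{\infty_j}\tilde k_y=0\quad(j\text{ even}),\qquad\text{and, if }d=1,\qquad e^{\frac{\pi i}{2}(\alpha-1)}\int_{\infty_0}^{-1}\tilde k_y\in\mathbb R.\tag{1.6}$$

*The paths run in the upper half-plane. In particular the limits depend on the potential only through the unitary limit. In case (A) they depend only on $\alpha$ and $s$.*

**Remark 1.3.** These are linear equations, so the coefficients of $r_y$ are ratios of determinants of integrals of Painlevé functions. At the soft/hard edge, $r_y=c_1(y)f_\alpha+c_2(y)g_\alpha$, and the two equations are

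$$\beta=4:\quad\int_0^yk_y=\int_0^{-\infty}k_y=0;\qquad\quad\beta=1:\quad\int_y^\infty k_y=\tfrac12,\quad \operatorname{Im}\Big[e^{\frac{\pi i}2(\alpha-1)}\int_{-1}^{\infty e^{\pi i/3}}\tilde k_y\Big]=0 .$$

In case (B) with $\beta=4$, the two real coefficients solve the single complex equation $\int_y^{i\infty}k_y=0$.

**Remark 1.4.** Regular points ($\nu=0$) are included. In the bulk $\mathcal R=\{0\}$. At a soft edge, in the usual orientation, the equations give the familiar corrections $-\frac12\operatorname{Ai}(x)\int_y^\infty\operatorname{Ai}$ for $\beta=4$ and $\frac12\operatorname{Ai}(x)\int_{-\infty}^y\operatorname{Ai}$ for $\beta=1$. We do not treat non-polynomial potentials, supports with several intervals, or odd $n$.

The proof does not estimate Widom's matrix. Two exact identities (Section 2) give compactness. A Wiener–Hopf argument, related to the use of Toeplitz matrices in [S1], places every limit of the correction in $\mathcal R$ (Section 4). A Hardy-type identity gives uniqueness (Section 5). Constants implicit in $\lesssim$ and $\asymp$ do not depend on $N$.

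## 2. Two exact identities

Let $H$ be the span of $\varphi_0,\dots,\varphi_{n-1}$ in $L^2(X)$, with inner product $(\cdot,\cdot)$. The operator $D$ is skew-symmetric on $w$ times polynomials. Also $D\varphi_k+\frac N2\tau V_N'\varphi_k$ is $w$ times a polynomial of degree at most $k$. Hence

$$D\varphi_k=N\sum_{|i|\le m}\pi_{k,i}\,\varphi_{k+i},\qquad \pi_{k,i}=-\tfrac12\operatorname{sgn}(i)\,(\tau V_N'\varphi_k,\varphi_{k+i}).\tag{2.1}$$

Fix $y\in X^\circ$ and put

$$S_y(x)=\Big(\frac{\tau(x)}{\tau(y)}\Big)^{1/2}\partial_xA_\beta(x,y),\qquad g_y(x)=\frac{A_\beta(x,y)-\frac12\mathbf 1_{\beta=1}\operatorname{sgn}(x-y)}{\sqrt{\tau(x)\tau(y)}} .$$

The next lemma is a form of Widom's observation [W].

**Lemma 2.1.** *Write $S_y=K(\cdot,y)+r_{y,N}$.*

(a) *If $\beta=4$, then $g_y\in H$, $Dg_y=S_y$, and $r_{y,N}\in\operatorname{span}(\varphi_n,\dots,\varphi_{n+m-1})$.*

(b) *If $\beta=1$, then $g_y\perp H$, $Dg_y=S_y-\delta_y$, and $r_{y,N}\in\operatorname{span}(\varphi_{n-m},\dots,\varphi_{n-1})$.*

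*Proof.* The formulas for $Dg_y$ are immediate. For $\beta=4$, the definition of $A_4$ gives $(Dg_y,\varphi_i)=\varphi_i(y)$ for $i<n$, and (2.1) completes (a).

For $\beta=1$, the definition of $A_1$ gives $g_y\perp H$ and $S_y\in H$. If $i<n-m$, then $D\varphi_i\in H$, so $(S_y,\varphi_i)-\varphi_i(y)=-(g_y,D\varphi_i)=0$. ∎

Of the two identities below, the second is a known consequence of de Bruijn's formula. We have not seen the first one used.

**Proposition 2.2.** *We have*

$$\int_X\frac{A_4(x,y)^2}{(x-y)^2}\,dx=2\,\partial_xA_4(y,y).\tag{2.2}$$

*For $x>y$, $A_1(x,y)$ is the probability that $(y,x)$ contains an odd number of eigenvalues. In particular*

$$|A_1(x,y)-\tfrac12\operatorname{sgn}(x-y)|\le\tfrac12.\tag{2.3}$$

*Proof.* For $\beta=4$, $g_y$ vanishes at $y$, so $l=g_y/(x-y)$ belongs to $H$. Lemma 2.1 gives $(Dg_y,l)=l(y)$, that is,

$$\int_X \frac{A_4\,\partial_xA_4}{x-y}\,dx=\partial_xA_4(y,y).$$

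Integration by parts gives (2.2).

For $\beta=1$, the partition function is a multiple of $\operatorname{Pf}\Xi$. Reversing the sign of the weight on $(y,x)$ adds to $\Xi$ the rank two matrix $\Xi'=-2\big(E(x)E(y)^T-E(y)E(x)^T\big)$. So the expectation of $(-1)^{\#(y,x)}$ equals

$$\operatorname{Pf}(\Xi+\Xi')/\operatorname{Pf}\Xi=1+\tfrac12\operatorname{tr}(\Xi^{-1}\Xi')=1-2A_1(x,y).\qquad∎$$

We also need the weighted Cauchy transform

$$\tilde f(z)=\frac1{\pi w(z)}\int_X\frac{w(x)f(x)}{z-x}\,dx,\qquad \operatorname{Im}z>0 .$$

Its boundary values satisfy $\operatorname{Im}\tilde f=-f$ on $X^\circ$. If $d=1$, then $z^{\alpha/2}\tilde f$ is real on $(-\infty,0)$.

The transform commutes with $D$ and with multiplication by $x$ on functions orthogonal to $\varphi_0,\dots,\varphi_m$. For $D$ this holds because $D_z+D_x$ maps $w(x)/(w(z)(z-x))$ to $w(x)/w(z)$ times a polynomial in $x$ of degree less than $m$.

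Write $x\varphi_k=a_{k+1}\varphi_{k+1}+b_k\varphi_k+a_k\varphi_{k-1}$. We use the classical facts

$$\pi a_n(\varphi_n\tilde\varphi_{n-1}-\varphi_{n-1}\tilde\varphi_n)=1,\qquad \operatorname{Im}\big(\tilde\varphi_n\overline{\tilde\varphi_{n-1}}\big)<0 .\tag{2.4}$$

Finally, put $C_k=\pi\varphi_k\tilde\varphi_k=\int\varphi_k^2(x)(z-x)^{-1}dx$. Then

$$\tau\big(2C_k\varphi_k'/\varphi_k-C_k'\big)=\pi\big(\tilde\varphi_kD\varphi_k-\varphi_kD\tilde\varphi_k\big).\tag{2.5}$$

By (2.1), the right side is a real polynomial of degree less than $m$.

## 3. Consequences of the unitary asymptotics

From now on we pass to subsequences freely. Put $a_\infty=(b-a)/4$, $b_\infty=(a+b)/2$ and $J(\zeta)=b_\infty+a_\infty(\zeta+\zeta^{-1})$.

**Lemma 3.1.** *If $k/N\to1$, then $a_k\to a_\infty$ and $b_k\to b_\infty$.*

*Proof.* We use two standard consequences of Assumption V, see [ST]. First, the measures $\varphi_k^2dx$ have exponentially small tails outside any neighborhood of $[a,b]$. Second, the zero distribution of $\varphi_k$ tends to $\mu$.

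Let $\mu_*$ be a limit of $\varphi_k^2dx$, with Cauchy transform $C_*$. Dividing (2.5) by $N$ and using (1.2) gives $C_*=Q/\sqrt{(z-a)(z-b)}$ with $Q$ real and rational.

The function $Q$ has no pole off $[a,b]$. The bound $|C_*|\le1/\operatorname{dist}(z,[a,b])$ excludes poles at $a$ and $b$, and multiple poles in $(a,b)$. A simple pole in $(a,b)$ would give $\mu_*$ an atom of imaginary mass. So $Q=1$, and $\mu_*$ is the arcsine law.

Its first moment gives $b_k\to b_\infty$. Its second and fourth moments give $a_k^2+a_{k+1}^2\to2a_\infty^2$ and then $a_k^2a_{k+1}^2\to a_\infty^4$. ∎

Since $k$ is arbitrary, the convergence is uniform for $k-n=O(\log N)$. In this range $\pi_{k,i}\to\pi_i$. Comparing positive powers of $\zeta$ in (1.2), and using $\pi_{-i}=-\pi_i$, we find

$$\sigma(\zeta):=\sum_i\pi_i\zeta^i=-\tfrac12a_\infty(\zeta-\zeta^{-1})\,h(J(\zeta)).\tag{3.1}$$

Thus $\sigma$ has $m-1-\nu$ zeros in each of the regions $|\zeta|>1$ and $0<|\zeta|<1$.

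By the recurrence, (2.1) becomes a system $\tau\varphi'=NB_N\varphi$ for $\varphi=(\varphi_n,\varphi_{n-1})^T$, with $B_N$ a polynomial matrix of degree at most $m$. The transform $\tilde\varphi$ solves it too, so $\operatorname{tr}B_N=0$ by (2.4). The limit of $B_N$ is obtained by replacing $\varphi_{n+j}$ by $\zeta^j$ and $x$ by $J(\zeta)$:

$$B_N(x)\to-\frac{h(x)}2\begin{pmatrix}x-b_\infty&-2a_\infty\\2a_\infty&b_\infty-x\end{pmatrix}.\tag{3.2}$$

**Lemma 3.2.** *There are $T_N\in SL_2(\mathbb R)$ such that $\psi_N(x)=\sqrt{\pi a_n}\,T_N^{-1}\varphi(\ell x)$ has the following properties.*

(a) *$x^{-d\alpha/2}\psi_N\to x^{-d\alpha/2}\psi$ locally uniformly in $\mathbb C$. Also $\tilde\psi_N\to\tilde\psi$ locally uniformly in the closed upper half-plane, with $0$ removed if $d=1$.*

(b) *$T_N=U_N\ell^{-\epsilon\sigma_3}Z_N$, where $U_N\to U$ and $Z_N\to Z$ with $U,Z$ invertible. In the edge case $Z$ is lower triangular and the first column of $U$ is parallel to $(1,-1)^T$.*

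*Proof.* (a) For any $T_N\in SL_2(\mathbb R)$, the Christoffel–Darboux formula gives

$$\det(\psi_N(x),\psi_N(y))=\pi(x-y)\,\ell K(\ell x,\ell y).$$

Take $y_1,y_2$ in the interval of Assumption U with $\psi(y_1),\psi(y_2)$ independent. Choose $T_N$ so that $\psi_N(y_1)=\psi(y_1)$ and $\psi_N(y_2)=(1+o(1))\psi(y_2)$. Then $\psi_N\to\psi$ on that interval.

We have $\tau\psi_N'=\mathcal B_N\psi_N$ with $\mathcal B_N(x)=N\ell^{1-d}T_N^{-1}B_N(\ell x)T_N$. The left side converges as a distribution, and by (1.3) the functions $\psi_1,\psi_2$ are linearly independent over real polynomials. Hence $\mathcal B_N\to\mathcal B$. The convergence of $\psi_N$ extends to the complex plane by the differential equation and, near $0$, by the maximum principle.

The Wronskians of $(\psi_N,\tilde\psi_N)$ and $(\psi,\tilde\psi)$ both equal $1$. So $\tilde\psi_N=\chi_N+c_N\psi_N$, where the $\chi_N$ are solutions tending to $\tilde\psi$. Far out in a direction in which $\psi$ grows, $\psi$ dominates $\tilde\psi$ and $\operatorname{Im}(\psi_1\overline{\psi_2})>0$. The inequality in (2.4) is invariant under $SL_2(\mathbb R)$, so it forces $c_N\to0$.

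(b) A superscript $(i)$ denotes the coefficient of $x^i$. By (1.3),

$$z^{\epsilon\sigma_3}\mathcal B(z)z^{-\epsilon\sigma_3}=cp\,z^\kappa\left(\begin{pmatrix}0&1\\-1&0\end{pmatrix}+o(1)\right).$$

In the interior case $\mathcal B^{(\nu)}$ therefore has no real eigenvector. In the edge case $\mathcal B^{(\nu+1)}$ is nonzero and strictly lower triangular, and $\mathcal B^{(\nu)}_{12}\ne0$. In both cases $\mathcal B^{(\nu)}$ and $\mathcal B^{(\nu+1)}$ have no common real eigenvector.

In the interior case take $U_N=I$. In the edge case, (3.2) shows that $B_N^{(\nu)}$ tends to a nonzero nilpotent matrix with kernel spanned by $(1,-1)^T$. Take $U_N=(B_N^{(\nu)}v,\,v)$ for a fixed $v$ outside this kernel. Then $U_N^{-1}B_N^{(\nu)}U_N=\begin{pmatrix}0&1\\ *&0\end{pmatrix}$.

Define $Z_N$ by $T_N=U_N\ell^{-\epsilon\sigma_3}Z_N$. Then $\det Z_N$ has a nonzero limit, and

$$Y_N^{(i)}:=Z_N\mathcal B_N^{(i)}Z_N^{-1}=N\ell^{1-d+i}\,\ell^{\epsilon\sigma_3}U_N^{-1}B_N^{(i)}U_N\,\ell^{-\epsilon\sigma_3}.$$

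These matrices are bounded for $i=\nu,\nu+1$. For the lower left entry of $Y_N^{(\nu)}$ in the edge case, use $\det Y_N^{(\nu)}=\det\mathcal B_N^{(\nu)}$.

If $Z_N$ were unbounded, $Z_N/\|Z_N\|$ would tend to a rank one matrix whose kernel is invariant under $\mathcal B^{(\nu)}$ and $\mathcal B^{(\nu+1)}$. This is impossible. Finally, in the edge case $\lim Y_N^{(\nu+1)}$ is strictly lower triangular, so $Z$ is lower triangular. ∎

By (a), $\operatorname{Im}\tilde\psi=-\psi$ on $X^\circ$. If $d=1$, then $z^{-\alpha/2}\psi$ is real entire and $z^{\alpha/2}\tilde\psi$ is real on $(-\infty,0)$. The exponents of the system at $0$ are then $\pm\alpha/2$, so $\tilde\psi=O(|z|^{-|\alpha|/2}\log(1/|z|))$ there.

Put $e_j(x)=\ell^{1/2}\varphi_{n+j}(\ell x)$. Call $u=x^i(Z\psi)_c$, with $c\in\{1,2\}$ and $0\le i\le m+1$, a *monomial*, and put $u_N=x^i(Z_N\psi_N)_c$. The order of $u$ is $i-\epsilon$ for $c=1$ and $i+\epsilon$ for $c=2$. The recurrence and Lemma 3.2 give

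$$\sum_{|j|\le m}\rho_je_j=\sum_u\ell^{\frac12+\operatorname{ord}u}\,\Lambda_{u,N}(\rho)\,u_N,\tag{3.3}$$

with convergent linear functionals $\Lambda_{u,N}\to\Lambda_u$. Replacing $\varphi_{n+j}$ by $\zeta^j$ shows that

$$P(\zeta):=\sum\rho_j\zeta^j=\text{const}\cdot\sum_u\Lambda_u(\rho)\,J(\zeta)^i\,t_c(\zeta),\qquad t(\zeta)=U^{-1}(1,\zeta^{-1})^T .$$

In the interior case $J$ has two simple zeros on the unit circle. In the edge case $J$ has a double zero at $-1$, and $t_2(-1)=0$. We conclude:

**(Z)** If $\Lambda_u(\rho)=0$ whenever $\operatorname{ord}u<\kappa/2$, then $P$ has at least $\nu$ zeros (interior case) or $\nu+1$ zeros (edge case) on $\{J=0\}$. In the interior case it has at least $\nu+2$ such zeros if also $\Lambda_u(\rho)=0$ for $\operatorname{ord}u=\kappa/2$.

We need one fact about the regular endpoint $b$.

**Lemma 3.3.** *In the interior case there are $x_N\to b$ and $\eta_N\gtrsim N^{1/6}$ such that, for every fixed $j$,*

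$$\varphi_{n+j}(x_N+N^{-2/3}t)/\eta_N\to f(t)$$

*locally uniformly. Here $f\not\equiv0$ solves an Airy equation $f''=c_0tf$ with $c_0\neq0$.*

*Proof.* By (3.2), $\det B_N$ has a simple real zero $x_N\to b$. Conjugate $B_N(x_N)$ to $\begin{pmatrix}0&1\\0&0\end{pmatrix}$ by a convergent matrix whose first column tends to $(1,1)^T$. In this basis write $\varphi=\eta_N(f_N,N^{-1/3}f_N^*)^T$, normalized by $|f_N(0)|+|f^*_N(0)|=1$. The system in the variable $t$ converges to $f'=f^*$, $(f^*)'=c_0tf$. This and the recurrence give the stated convergence.

It remains to bound $\eta_N$. By (2.4) and (2.5), $2C_n\varphi_n'/\varphi_n-C_n'=-N(B_N)_{12}/a_n$. In the variable $t$ the right side is of exact order $N^{1/3}$.

Let $\Theta_N$ be the value of $|C_n|$ at $t=i$. The functions $-C_n/\Theta_N$ are normalized Herglotz functions, so $C_n/\Theta_N\to C_*\not\equiv0$. It follows that $\Theta_N\gtrsim N^{1/3}$, and that $2C_*f'/f-C_*'$ is constant.

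On the real axis $\operatorname{Im}C_n=-\pi\varphi_n^2=O(\eta_N^2)$, locally uniformly in $t$. If $\eta_N^2/\Theta_N\to0$, then $C_*$ is a polynomial of degree at most one and $f'/f$ is rational. This is false for Airy functions. So $\eta_N^2\gtrsim\Theta_N\gtrsim N^{1/3}$. ∎

## 4. The limit points

We now work in the rescaled variable, that is, with the weight $w(\ell x)$. Section 2 applies unchanged, with orthonormal functions $e_j$. We write $K_N(x,y)=\sum_{j<0}e_j(x)e_j(y)$ and $A_N(x,y)=A_\beta(\ell x,\ell y)$. By Lemma 2.1 and (3.3),

$$r_{y,N}=\sum_j\rho_je_j=\sum_uc_{u,N}\,u_N,\qquad c_{u,N}=\ell^{\frac12+\operatorname{ord}u}\Lambda_{u,N}(\rho),\tag{4.1}$$

where $j$ runs over $m$ consecutive values.

**Lemma 4.1.** *The $c_{u,N}$ are bounded, locally uniformly in $y$. For $\beta=4$, the function $l_N=g_y/(x-y)$ is bounded in $L^2(X)$.*

*Proof.* Let $c_*=\max_u|c_{u,N}|$, and let $I\subset X^\circ$ be a compact interval. The constant $1$ and the primitives of the functions $\tau^{-1/2}u$ are linearly independent. Hence

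$$c_*\lesssim1+\|A_N(\cdot,y)\|_{L^2(I)} .$$

For $\beta=1$ the right side is bounded by (2.3). For $\beta=4$, (2.2) gives $\|A_N(\cdot,y)\|^2_{L^2(I)}\lesssim1+c_*$, so $c_*$ is bounded again.

The bound on $l_N$ follows from (2.2). When $d=1$, use also $A_N(x,y)=O(x^{(\alpha+1)/2})$ near $0$. ∎

So along a subsequence $r_{y,N}\to r_y$, a combination of monomials. We define $k_y$, $\tilde k_y$ and $\mathbb A(\cdot,y)=\lim A_N(\cdot,y)$ from $r_y$ as in (1.4).

**Lemma 4.2.** *The limit $r_y$ satisfies the equations of Theorem 1.2.*

*Proof.* Let $\beta=4$. Since $l_N\in H$,

$$|l_N(z)|^2\le\|l_N\|^2\sum_{j<0}|e_j(z)|^2=\|l_N\|^2\,\frac{\operatorname{Im}(\psi_{N,1}\overline{\psi_{N,2}})(z)}{\pi\operatorname{Im}z}.$$

This bound passes to the limit and shows that $\mathbb A(z,y)\to0$ in the sectors where $\psi$ decays. If $d=1$, then $A_N(0,y)=0$ also passes to the limit. This proves (1.5).

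Let $\beta=1$ and put $F_N(z)=\sqrt{\tau(z)\tau(y)}\,\tilde g_y(z)$. By the Christoffel–Darboux formula, the transform of $K_N(\cdot,y)-\delta_y$ is

$$\frac{\tilde\psi_{N,1}(z)\psi_{N,2}(y)-\tilde\psi_{N,2}(z)\psi_{N,1}(y)}{\pi(z-y)}.$$

Lemmas 2.1 and 3.2 therefore give $F_N'\to\tilde k_y$. Since $g_y\perp H$, we also have

$$\tilde g_y(z)=\frac1{\pi K_N(z,y)}\int_X\frac{K_N(x,y)\,g_y(x)}{z-x}\,dx .$$

The integral is bounded for $\operatorname{Im}z\ge1$. This follows from (2.3), the equality $\|K_N(\cdot,y)\|^2=K_N(y,y)$, and Lemma 3.2(a) near $x=0$.

Hence $F_N$ converges to a primitive $F$ of $\tilde k_y$, and $|F(z)|\lesssim|z|^{d/2}/|\mathbb K(z,y)|$ for $\operatorname{Im}z\ge1$. Thus $F\to0$ in the sectors where $\psi$ grows. If $d=1$, then $z^{(\alpha-1)/2}F$ is real on $(-\infty,0)$. This proves (1.6).

Finally, $\operatorname{Im}F(x)=\frac12-\mathbb A(x,y)$ for $x>y$, and $F(x)\to0$ as $x\to+\infty$ by Lemma 5.1(a) below. So $\int_y^\infty k_y=\frac12$. ∎

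Let $M$ be the Euclidean norm of the vector $\rho$ in (4.1). The next lemma uses the behavior of the potential away from $0$.

**Lemma 4.3.** *Suppose that $M\to\infty$ and $\rho/M\to\rho^\infty$. Then $P(\zeta)=\sum\rho^\infty_j\zeta^j$ has at least $m-1-\nu$ zeros off the unit circle in $\mathbb C\setminus\{0\}$.*

*Proof.* Let $\beta=1$ and put $\gamma_j=N\ell^{1-d}(g_y,e_j)$. Then $\gamma_j=0$ for $j<0$. Pairing $Dg_y=S_y-\delta_y$ with $e_j$ gives

$$-\sum_i\pi_{n+j,i}\,\gamma_{j+i}=\rho_j-\mathbf 1_{j\ge0}\,e_j(y).\tag{4.2}$$

Fix $\lambda<1$ such that $\sigma$ has no zeros in $\lambda\le|\zeta|<1$. Let $L=\lfloor C\log N\rfloor$.

For bounded $x$ and $|j|\le L+m$, the transfer matrices of the recurrence at the point $\ell x$ converge uniformly to a matrix of spectral radius $1$, because $0\in[a,b]$. Hence $|e_j(x)|\lesssim\lambda^{-|j|/2}|x|^{d\alpha/2}$ for bounded $x$. Also $\|xe_j\|\lesssim\ell^{-1}$. Together with (2.3) this gives $|\gamma_j|\lesssim N^{C_0}\lambda^{-j/2}$, where $C_0$ does not depend on $C$.

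Use the norm $\|\gamma\|_\lambda^2=\sum\lambda^{2j}|\gamma_j|^2$. In terms of generating functions, the limit of the operator on the left of (4.2) is multiplication by $\sigma$. By Parseval's identity on $|\zeta|=\lambda$, it is bounded below in this norm. Applying this to the sequence $\gamma^L$ truncated at $j\le L$ gives

$$\|\gamma^L\|_\lambda\lesssim M+1+o(1)\|\gamma^L\|_\lambda+N^{C_0}\lambda^{L/2}.$$

For large $C$ we obtain $\|\gamma^L\|_\lambda\lesssim M$.

So $\gamma/M$ has a coordinatewise limit, whose generating function $\Gamma$ is analytic in $|\zeta|<\lambda$. Dividing (4.2) by $M$ gives $\sigma\Gamma=P$. Thus $P$ vanishes, with multiplicity, at the zeros of $\sigma$ in $0<|\zeta|<1$.

For $\beta=4$ the proof is the same with $j$ replaced by $-j$. Now $\gamma_j=0$ for $j\ge0$, and the right side of (4.2) is $\rho_j+\mathbf 1_{j<0}e_j(y)$. The polynomial bound on $\gamma_j$ comes from $|(g_y,e_j)|\le\|l_N\|\,\|(x-y)e_j\|$. The zeros of $\sigma$ in $|\zeta|>1$ are then zeros of $P$. ∎

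**Proposition 4.4.** *We have $r_y\in\mathcal R$, except possibly for $\beta=4$ in the interior case. In that case $\operatorname{ord}r_y\le\kappa/2$.*

*Proof.* Put $o_*=(\kappa-1)/2$ in the edge case; this is the largest order below $\kappa/2$. Put $o_*=\kappa/2$ in the interior case.

Suppose that $M\ell^{1/2+o_*}\to\infty$. Then $M\to\infty$, and (4.1) with Lemma 4.1 gives $\Lambda_u(\rho^\infty)=0$ for $\operatorname{ord}u\le o_*$. By (Z) and Lemma 4.3, $P$ has at least $m$ zeros in $\mathbb C\setminus\{0\}$. But $P\not\equiv0$ involves only $m$ consecutive powers of $\zeta$, a contradiction.

Hence $M\lesssim\ell^{-1/2-o_*}$, and so $c_{u,N}\to0$ whenever $\operatorname{ord}u>o_*$.

It remains to exclude $\operatorname{ord}r_y=\kappa/2$ for $\beta=1$ in the interior case. If this occurs, then $M\asymp\ell^{-(\kappa+1)/2}\asymp N^{1/2}$, and $\Lambda_u(\rho^\infty)=0$ for $\operatorname{ord}u<\kappa/2$. Now (Z) and Lemma 4.3 account for all $m-1$ zeros of $P$, and none of them is $1$. So $P(1)\ne0$.

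Return to the original variable and put $x=x_N+N^{-2/3}t$. By Lemma 3.3,

$$\partial_xA_1(x,\ell y)=K(x,\ell y)+\ell^{-1/2}\sum\rho_j\varphi_{n+j}(x)=\ell^{-1/2}M\eta_N\big(P(1)f(t)+o(1)\big).$$

Here we used $K(x,\ell y)=O(\eta_N)$, which follows from the Christoffel–Darboux formula. Integrate over a fixed $t$-interval on which $\int f\ne0$. By (2.3) we get $\ell^{-1/2}M\eta_NN^{-2/3}\lesssim1$. So $M\lesssim\ell^{1/2}N^{1/2}$, which contradicts $M\asymp N^{1/2}$. ∎

## 5. Proof of Theorems 1.1 and 1.2

Let $r$ have order $o$. By (1.3), for large $z$ in the closed upper half-plane,

$$r=O(|z|^o|e^{-i\theta}|),\qquad \tilde r=O(|z|^o|e^{i\theta}|).$$

**Lemma 5.1.** (a) *If a primitive $F$ of $\tau^{-1/2}\tilde r$ vanishes at every $\infty_j$ with $j$ even, then $F=O(|z|^{o+d/2-\kappa}|e^{i\theta}|)$.*

(b) *If a primitive $G$ of $\tau^{-1/2}r$ vanishes at every $\infty_j$ with $j$ odd, then $G=O(|z|^{o+d/2-\kappa}|e^{-i\theta}|)+O(1)$. The last term is needed only in thin sectors along the real half-lines on which $\theta$ is real. In closed subsectors of the open half-plane, $G\sim ir/(\tau^{1/2}\theta')$.*

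*Proof.* These are the usual endpoint estimates for Laplace integrals, with $|\theta'|\asymp|z|^{\kappa-d}$. One integrates along paths of steepest descent, and the hypothesis removes the constant of integration in the closed sectors of decay. In (b), on a half-line where $\theta$ is real, use $r=-\operatorname{Im}\tilde r$ and a primitive of $\tau^{-1/2}\tilde r$ that decays in the adjacent sector. Then continue into the thin sector along a circular arc. ∎

We will close contours along the semicircle $|z|=R$ in the upper half-plane. The part of it inside the thin sectors satisfies $\int|e^{i\theta}|\,|dz|=O(R^{1-p})$.

**Step 1: $r_y\in\mathcal R$ for $\beta=4$ in the interior case.** Let $\alpha_1,\alpha_2$ be the coefficients of $x^{\kappa/2}\psi_1$ and $x^{\kappa/2}\psi_2$ in $r_y$. Put $G=\mathbb A(\cdot,y)$ and $l=G/(z-y)$, and consider $\Phi=\tilde k_y\,l$.

The function $\tilde k_y$ has a pole at $y$ with residue $-1/\pi$. Elsewhere on $\mathbb R$ we have $\operatorname{Im}\tilde k_y=-G'$. Since $G$ is bounded on $\mathbb R$, integration by parts gives

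$$\operatorname{Im}\int_{\mathbb R+i0}\Phi=l(y)-\int_{\mathbb R}\frac{GG'}{x-y}\,dx=l(y)-\frac12\int_{\mathbb R} l^2 .$$

The right side is nonnegative, by (2.2) and Fatou's lemma.

On the semicircle, (1.3) and Lemma 5.1(b) give $z\Phi\to(\alpha_1^2+\alpha_2^2)/(2cp)$. The convergence is bounded, apart from the $O(1)$ term in $G$, whose contribution to the integral tends to zero. By Cauchy's theorem the left side equals $-\pi(\alpha_1^2+\alpha_2^2)/(2cp)$. Hence $\alpha_1=\alpha_2=0$.

**Step 2: uniqueness for $\beta=4$.** Let $r\in\mathcal R$ be the difference of two solutions of (1.5). Put

$$G=\int_y^z\tau^{-1/2}r,\qquad \Phi=\frac{\tau^{-1/2}\tilde r\,G}{z-y}.$$

If $d=1$, then $G(0)=0$, so $G$ is $z^{(\alpha+1)/2}$ times a real entire function. In that case $\Phi$ is real on $(-\infty,0)$, and near $0$ it is $O(|z|^{\min(\alpha,0)}\log(1/|z|))$.

Since $o=\operatorname{ord}r\le(\kappa-1)/2$, the integral of $\Phi$ over the semicircle is

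$$O(R^{2o-\kappa})+O(R^{o+d/2-\kappa-1}),$$

which tends to zero. Therefore

$$0=-\operatorname{Im}\int_{\mathbb R}\Phi=\int_X\frac{GG'}{x-y}\,dx=\frac12\int_X\frac{G^2}{(x-y)^2}\,dx .$$

So $r=0$.

**Step 3: uniqueness for $\beta=1$.** Let $\mathcal N$ be the space of those $r\in\mathcal R$ for which $\tau^{-1/2}\tilde r$ satisfies the conditions (1.6). It does not depend on $y$. For $r\in\mathcal N$ put

$$F=\int_{\infty_0}^z\tau^{-1/2}\tilde r,\qquad G=-\operatorname{Im}F\ \text{ on }X.$$

Then $G'=\tau^{-1/2}r$, $G$ is bounded, and $G(+\infty)=0$. We claim that $\dim\mathcal N\le1$.

Take $r_1,r_2\in\mathcal N$, of orders $o_1,o_2$. Let $q=1$, or let $q=1/(x-x_0)$ where $x_0\in X^\circ$ is a zero of $r_1$. If $d=1$, the function $q\tau^{-1/2}r_1F_2$ is real on $(-\infty,0)$ by (1.6), and near $0$ it is $O(|z|^{-1+\delta})$ for some $\delta>0$. Cauchy's theorem and Lemma 5.1(a) give

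$$\int_{X\cap[-R,R]}q\,G_1'G_2\,dx=O(R^{1+\deg q+o_1+o_2-\kappa}).\tag{5.1}$$

Suppose that $r_1,r_2$ are linearly independent. We have $o_1,o_2\le(\kappa-1)/2$. Equality is possible only in the edge case, where there is a single monomial of that order. After a change of basis we may therefore assume $o_2\le\kappa/2-1$.

Then (5.1) with $q=1$ shows that the Wronskian $G_1'G_2-G_2'G_1$ has integral zero. So it vanishes at some $x_0\in X^\circ$. A nontrivial combination $G$ of $G_1$ and $G_2$ then has $G(x_0)=G'(x_0)=0$. Applying (5.1) to $G$ with $q=1/(x-x_0)$ gives

$$0=\int_X\frac{GG'}{x-x_0}\,dx=\frac12\int_X\frac{G^2}{(x-x_0)^2}\,dx+\mathbf 1_{d=1}\frac{G(0)^2}{2x_0}.$$

Hence $G=0$, a contradiction. This proves the claim.

The difference of two solutions of the equations in Theorem 1.2(b) lies in $\mathcal N$, and its function $G$ satisfies $G(y)=G(+\infty)=0$. If $\mathcal N=\{0\}$, the difference vanishes. Otherwise it vanishes unless $y$ is a zero of the function $G$ belonging to a generator of $\mathcal N$. These zeros form a discrete set, since $G$ is real analytic and not identically zero.

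**Step 4: conclusion.** By Lemmas 3.2 and 4.1, $A_N(x,y)$ is analytic in $x$ in a complex neighborhood of $X^\circ$. It is locally bounded there, locally uniformly in $y\in X^\circ$.

By linear independence, the coefficients $\tau(y)^{1/2}c_{u,N}(y)$ are linear combinations, with convergent coefficients, of finitely many functions of two kinds:

$$A_N(x_i,y)=-A_N(y,x_i)\qquad\text{and}\qquad\tau(y)^{1/2}\int_{x_0}^{x_i}\tau^{-1/2}K_N(\cdot,y).$$

So they are analytic and locally bounded in $y$. Therefore the $A_N$ form a normal family in a complex neighborhood of $X^\circ\times X^\circ$.

By Lemma 4.2, Proposition 4.4 and Step 1, every limit point has the form (1.4), with $r_y\in\mathcal R$ satisfying the equations of Theorem 1.2. By Steps 2 and 3 and continuity in $y$, there is only one limit point. So the whole sequence converges, with all derivatives. The convergence of the correlation functions follows from (1.1). This proves Theorems 1.1 and 1.2. ∎
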